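\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{palatino}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Chordal directed graphs can have polynomial dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $k^{O(1)}$ vertices suffice for a digraph to have dichromatic number at least $k$ while containing no transitive triangle and no induced directed cycle of length at least $4$. This is optimal up to the value of the exponent, and it answers a question of Aboulker, Bousquet and de Verclos, whose examples have tower-type order. Moreover, an acyclic set contains at most a $1/k$ fraction of the vertices of our digraphs.
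\end{abstract}

\section{Introduction}

All digraphs in this paper are finite and \emph{simple}: they have no loop, and any two vertices are joined by at most one arc.

A class of graphs is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Once a class is known not to be $\chi$-bounded, one can ask how many vertices are needed to witness this. For triangle-free graphs, the recursive construction of Zykov~\cite{Z49} reaches chromatic number $k$ only with a huge number of vertices, whereas Erd\H{o}s~\cite{E59} showed by a random construction that polynomially many are enough.

We study this question for digraphs. A set of vertices of a digraph $D$ is \emph{acyclic} if it induces a subdigraph with no directed cycle. The \emph{dichromatic number} $\dic(D)$, due to Neumann-Lara~\cite{N82}, is the least number of acyclic sets needed to cover $V(D)$. A digraph is \emph{$t$-chordal} if all its induced directed cycles have length $t$, and \emph{chordal} if it is $3$-chordal. We write $TT_3$ for the transitive tournament on three vertices and, as in~\cite{ABV22}, $\mc C_3$ for the class of chordal digraphs with no $TT_3$. The members of $\mc C_3$ have clique number at most $3$.

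Carbonero, Hompe, Moore and Spirkl~\cite{CHMS23} asked whether chordal digraphs of bounded clique number have bounded dichromatic number. Aboulker, Bousquet and de Verclos~\cite{ABV22} showed that they do not, by constructing for every $k$ a digraph $G_k\in\mc C_3$ with $\dic(G_k)\ge k$. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS22} then extended this to $t$-chordal digraphs for every $t\ge 3$. Both constructions are modelled on that of Zykov. In both, the order of $G_{k+1}$ is at least exponential in the order of $G_k$, so it grows like a tower function of $k$. It is asked in~\cite[Section~3]{ABV22} whether smaller examples exist.

We show that there are examples of polynomial order, and that they can be taken to have no large acyclic set.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every integer $k\ge 2$, there exists a non-empty digraph $G\in\mc C_3$ with at most $k^C$ vertices in which every acyclic set has size at most $|V(G)|/k$. In particular, $\dic(G)\ge k$.
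\end{theorem}

By taking disjoint copies of $G$ and deleting surplus vertices, we obtain $\varepsilon>0$ and, for every large $n$, a digraph of $\mc C_3$ on $n$ vertices whose acyclic sets all have size at most $n^{1-\varepsilon}$.

Only the value of $C$ can be improved. Indeed, a digraph of dichromatic number at least $k$ has a vertex of out-degree at least $k-1$. If there is no $TT_3$, the out-neighbourhood of this vertex is independent, so deleting it leaves a digraph of dichromatic number at least $k-1$. By induction there are at least $\binom k2$ vertices. Hence the least order of a digraph of $\mc C_3$ with dichromatic number at least $k$ is $k^{\Theta(1)}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We do not try to preserve chordality along a recursion. Instead, we order the vertices, lay down some arcs, and then add chords until the following criterion applies.

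\begin{remark}\label{rem:order}
Let $D$ be a digraph whose vertices are totally ordered. Suppose that, whenever $zx$ and $xy$ are arcs with $x<z$ and $y<z$, the arc $yz$ is also present. Then $D$ is chordal.
\end{remark}

\begin{proof}
Let $z$ be the largest vertex of an induced directed cycle, and let $x,y$ be the next two vertices on the cycle. Then $z,x,y$ form a directed triangle, which must be the whole cycle.
\end{proof}

The difficulty is that each new chord calls for further chords, and this process must stop before it creates a $TT_3$. Our vertices will be paths in an auxiliary graph $H$ of bounded degree, which consists of $h=\Theta(\log k)$ layers linked by expanders. Each layer costs an acyclic set a constant factor in density (Lemma~\ref{lem:acyclic}). The layers are cut into nested blocks, and the initial arcs come from random matchings inside these blocks. A long chain of chords requires random matching edges to land again and again in prescribed small blocks, which is very unlikely (Lemma~\ref{lem:random}). It follows that every arc corresponds to a short walk in $H$, and a count modulo $3$ along these walks excludes $TT_3$ (Lemma~\ref{lem:walk}).

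Several ingredients are borrowed. Complete cyclic joins between independent sets appear in~\cite{CHMS22}. The idea of closing directed paths of length two into triangles, and of excluding $TT_3$ by counting modulo $3$, comes from~\cite{CHMS23}. Walks in an expander serve as vertices in the derandomized graph products of Alon, Feige, Wigderson and Zuckerman~\cite{AFWZ95}, and the estimate in Lemma~\ref{lem:acyclic} is the standard one for such walks, which goes back to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS87}. Short cycles are handled by the deletion method of~\cite{E59}.

The only external result that we need is the eigenvalue bound for the Margulis--Gabber--Galil expanders. Norms are Euclidean.

\begin{theorem}[\cite{GG81}, see {\cite[Theorem~8.2]{HLW06}}]\label{thm:expander}
Let $I$ be a finite set whose size is a perfect square. There are permutations $\pi_1,\dots,\pi_8$ of $I$ such that the operator $A$ on $\mathbb R^I$ given by $(Af)(u)=\frac18\sum_{s=1}^8 f(\pi_s(u))$ is symmetric and satisfies $\|Af\|\le\frac{5\sqrt2}{8}\|f\|$ whenever $\sum_{u\in I}f(u)=0$.
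\end{theorem}

We begin with the construction of $H$. Fix an integer $h\ge2$, and set
\[
m=36^{400},\qquad \Omega=\{1,\dots,m^{2h}\}.
\]
For $1\le j\le h$, partition $\Omega$ into intervals of length $m^{h+j}$, called \emph{$j$-blocks}. Cut each block into three intervals of equal length, its \emph{left}, \emph{middle} and \emph{right thirds}. For $j\ge2$, each third of a $j$-block is a union of $(j-1)$-blocks. For $1\le j<h$, we apply Theorem~\ref{thm:expander} to each $j$-block. This gives permutations $\pi_{j,1},\dots,\pi_{j,8}$ of $\Omega$ that map each $j$-block to itself. Let $A_j$ be the corresponding operator on $\mathbb R^\Omega$.

The multigraph $H$ has vertex set $\Omega\times\{1,\dots,h\}$. We call $(u,j)$ a \emph{point} of \emph{level} $j$. Its block is the $j$-block containing $u$, and its third is the third of this block containing $u$. There are two kinds of edges.
\begin{itemize}
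\item For every $u\in\Omega$, $j<h$ and $s\le 8$, a \emph{vertical} edge with label $s$ joins $(u,j)$ to $(\pi_{j,s}(u),j+1)$.
\item For every $j\le h$ and every $j$-block, we place two matchings on the points of level $j$ in this block. The first is a perfect matching of \emph{red} edges, directed from the right third to the left third. The second is a perfect matching of \emph{blue} edges, directed from the left third to the middle third. Red and blue edges are called \emph{horizontal}.
\end{itemize}
The matchings will be chosen in Lemma~\ref{lem:random}. Walks and cycles of $H$ may traverse edges in either direction. A horizontal edge is \emph{bad} if it lies on a cycle of $H$ of length at most $400h$.

A \emph{column} is a path of $h-1$ vertical edges from level $1$ to level $h$. The number of columns is
\[
N=m^{2h}8^{h-1}\le m^{3h}.
\]
We denote the point of level $j$ of a column $x$ by $(x_j,j)$. Order the columns by increasing value of $x_1$, breaking ties in an arbitrary fixed way. Since the permutations $\pi_{i,s}$ with $i<j$ preserve the $(j-1)$-blocks, $x_1$ and $x_j$ always lie in the same third of the same $j$-block. Hence, for all columns $x,y,z$:
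\begin{itemize}
\item[(P1)] if $x_j<y_j$ lie in different thirds of a $j$-block, then $x<y$;
\item[(P2)] if $x<y<z$ and a $j$-block contains $x_j$ and $z_j$, then it contains $y_j$.
\end{itemize}

We can now define $G$. A column is \emph{good} if none of its points is incident with a bad edge, and the vertices of $G$ are the good columns. For good columns $x$ and $y$, we call $xy$ a \emph{red arc} (resp.\ a \emph{blue arc}) if some red (resp.\ blue) edge is directed from a point of $x$ to a point of $y$. The arc set of $G$ is the smallest set of ordered pairs that contains the red and blue arcs and satisfies the following rule:
\begin{equation}\label{eq:rule}
\text{if $zx$ is a red arc, $xy$ is an arc and $y<z$, then $yz$ is an arc.}
\end{equation}
By (P1), red arcs are decreasing and blue arcs are increasing. The arcs added by~\eqref{eq:rule} are increasing too. So $G$ has no loop, and its decreasing arcs are exactly the red ones. We will check later that, for suitable matchings, $G$ has no pair of opposite arcs.

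Our first lemma holds for any choice of the matchings. Set $\theta=89/96$.

\begin{lemma}\label{lem:acyclic}
Every acyclic set of $G$ has size at most $\theta^{(h-1)/2}N$.
\end{lemma}

\begin{proof}
Let $X$ be an acyclic set, and let $S_j=\{x_j:x\in X\}$. The two matchings of a $j$-block partition it into triples $(u,v,w)$, where $(u,j)$ is in the left third and is joined to $(v,j)$ by a blue edge and to $(w,j)$ by a red edge. Suppose that such a triple is contained in $S_j$, and take $x,y,z\in X$ with $x_j=u$, $y_j=v$ and $z_j=w$. Then $zx$ is a red arc, $xy$ is a blue arc, and $y<z$ by (P1). By~\eqref{eq:rule}, the set $X$ contains a directed triangle, a contradiction. Thus $S_j$ contains at most two thirds of the elements of each $j$-block.

Let $j<h$ and let $f\in\mathbb R^\Omega$ be supported on $S_j$. Write $f=f'+f''$, where $f'$ is constant on each $j$-block and $f''$ sums to zero on each $j$-block. The Cauchy--Schwarz inequality, applied in each block, gives $\|f'\|^2\le\frac23\|f\|^2$. Moreover $A_jf'=f'$, and $A_jf''$ is orthogonal to $f'$. So, by Theorem~\ref{thm:expander},
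\begin{equation}\label{eq:contract}
\|A_jf\|^2\le\|f'\|^2+\tfrac{25}{32}\|f''\|^2=\tfrac{25}{32}\|f\|^2+\tfrac7{32}\|f'\|^2\le\theta\|f\|^2 .
\end{equation}

Define $f_1=\mathbf 1_{S_1}$ and $f_{j+1}=\mathbf 1_{S_{j+1}}\cdot A_jf_j$. As the operators $A_j$ are symmetric, $8^{h-1}f_h(u)$ counts the columns $x$ with $x_h=u$ and $x_j\in S_j$ for all $j$. Using~\eqref{eq:contract} $h-1$ times, we get
\[
|X|\le 8^{h-1}\sum_{u\in\Omega}f_h(u)\le 8^{h-1}|\Omega|^{1/2}\|f_h\|\le 8^{h-1}|\Omega|\,\theta^{(h-1)/2}=\theta^{(h-1)/2}N.\qedhere
\]
\end{proof}

Successive applications of~\eqref{eq:rule} give rise to the following structure. A \emph{ladder} is a sequence of columns $x^1<x^2<\dots<x^r$ together with, for each $3\le i\le r$, a red edge $e_i$ directed from a point of $x^i$ to a point of $x^{i-2}$. The ladder is \emph{proper} if $e_3,\dots,e_r$ are distinct. Denoting by $j_i$ the level of $e_i$, we define its \emph{variation} $v$ and its \emph{cost} $c$ by
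\[
v=\sum_{i=3}^{r-1}|j_{i+1}-j_i|,\qquad c=\sum_{i=3}^{r-1}\bigl(1+|j_{i+1}-j_i|\bigr).
\]
Both are zero if $r\le3$.

\begin{lemma}\label{lem:random}
The matchings can be chosen so that:
\begin{itemize}
\item at least $N/2$ columns are good;
\item every proper ladder has cost less than $64h$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose all the matchings independently and uniformly at random. The columns and their order do not depend on this choice. We show that each property fails with probability at most $1/4$.

An edge incident with a given point is determined by its \emph{type}: red, blue, upward with a given label, or downward with a given label. There are $18$ types. If a point $p$ is incident with a bad edge, then some cycle of length at most $400h$ can be traversed from $p$ so that its last edge is horizontal. Fix one of the at most $2\cdot18^{400h}$ possible sequences of types, and follow it from $p$, revealing the horizontal edges when they are used. For the sequence to describe such a cycle, its last edge must be new and must end at $p$. Given the earlier steps, this has probability at most $1/(m^{h+1}/3-400h)\le m^{-h}$. So a given column fails to be good with probability at most
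\[
h\cdot 2\cdot 18^{400h}m^{-h}=h\,2^{1-400h}\le 1/8 .
\]
By Markov's inequality, the first property fails with probability at most $1/4$.

Suppose that the second property fails. Each term in the definition of the cost is at most $h$. So, by passing to an initial segment, we find a proper ladder $x^1,\dots,x^r$ of cost $c$ with $64h\le c<65h$. In particular $4\le r\le 65h+2$. We first show that its \emph{descent}
\[
d=\sum_{i=3}^{r-1}\max(0,\,j_i-j_{i+1})
\]
is large. We have $v-2d=j_r-j_3\le h-1$. Also $j_i\ne j_{i+2}$ for $3\le i\le r-2$, because $x^i$ contains both the tail of $e_i$, which is in a right third, and the head of $e_{i+2}$, which is in a left third. Thus no two consecutive terms of the sum defining $v$ vanish, and so $r-3\le2v+1$. It follows that $c=(r-3)+v\le 3v+1\le6d+3h$, whence
\begin{equation}\label{eq:descent}
d\ge10h .
\end{equation}

The \emph{code} of the ladder consists of the columns $x^1$ and $x^2$, the sequence $j_3,\dots,j_r$, and the following labels of vertical edges:
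\begin{itemize}
\item for $3\le i\le r-1$, the labels along $x^i$ from level $j_i$ to level $j_{i+1}$;
\item for $3\le i\le r-2$, the labels along $x^i$ from level $j_i$ to level $j_{i+2}$.
\end{itemize}
There are at most $h3^c$ sequences of levels of cost $c$: after choosing $j_3$, write each difference $j_{i+1}-j_i$ as a string of plus signs or of minus signs, followed by a separator. The number of recorded labels is at most $3v\le 3c$. Hence the number of codes that we have to consider is at most
\begin{equation}\label{eq:codes}
N^2h\sum_{c<65h}(3\cdot8^3)^c\le h\,m^{6h}\,1536^{65h}.
\end{equation}

Fix such a code satisfying~\eqref{eq:descent}. Let us bound the probability that it is the code of a proper ladder. Write $a_i$ for the head and $b_i$ for the tail of $e_i$. The points $a_3$ and $a_4$ lie on $x^1$ and $x^2$, so the code determines them. For $i\ge 3$, the point $a_{i+2}$ lies on $x^i$, so it is obtained from $b_i$ by following recorded labels. We can therefore reveal $b_3,\dots,b_{r-1}$ in this order, finding $b_i$ as the red neighbour of $a_i$. If $a_i$ is not in a left third, or if it equals one of $a_3,\dots,a_{i-1}$, then no proper ladder has this code and we stop. Otherwise, given everything revealed so far, $b_i$ is uniformly distributed on a set of size at least
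\[
m^{h+j_i}/3-r\ge m^{h+j_i}/6 .
\]

The point $a_{i+1}$ is known before $b_i$ is revealed. In a ladder we have $x^{i-1}<x^i<x^{i+1}$, and $e_{i+1}$ joins the points of level $j_{i+1}$ of $x^{i-1}$ and $x^{i+1}$. So, by (P2), the point of level $j_{i+1}$ of $x^i$ must lie in the block of $a_{i+1}$. This point is the image of $b_i$ under a bijection from level $j_i$ to level $j_{i+1}$ that is determined by the recorded labels. Thus at most $m^{h+j_{i+1}}$ values of $b_i$ are acceptable. When $j_i>j_{i+1}$, the conditional probability that $b_i$ is acceptable is therefore at most
\[
6\,m^{j_{i+1}-j_i}\le(6/m)^{j_i-j_{i+1}} .
\]
Multiplying over all such $i$, we see that a proper ladder with the given code exists with probability at most $(6/m)^d\le(6/m)^{10h}$. By~\eqref{eq:codes}, and since $1536^{65}\cdot6^{10}\le m$, the second property fails with probability at most
\[
h\,m^{6h}\,1536^{65h}\,(6/m)^{10h}\le h\,m^{-3h}\le 1/4 .\qedhere
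\]
\end{proof}

From now on, the matchings are those given by Lemma~\ref{lem:random}. A walk of $H$ is \emph{clean} if it uses no bad edge. Its \emph{weight} is the number of forward traversals of horizontal edges minus the number of backward traversals, taken modulo $3$.

\begin{remark}\label{rem:closed}
Every clean closed walk of length at most $400h$ has weight $0$.
\end{remark}

\begin{proof}
The edges of the walk form a subgraph with at most $400h$ edges. A horizontal edge of this subgraph is not bad, so it lies on no cycle of the subgraph. It is thus a bridge, and the closed walk crosses it equally often in each direction.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $xy$ be an arc of $G$. From every point of $x$ to every point of $y$ there is a clean walk of weight $1$ and length at most $133h$.
\end{lemma}

\begin{proof}
A \emph{derivation} is a sequence $x^0,x^1,\dots,x^r$ of good columns, with $r\ge1$, such that $x^0x^1$ is a red or blue arc and, for $2\le i\le r$, the pair $x^ix^{i-2}$ is a red arc and $x^{i-1}<x^i$. The set of all pairs $x^{r-1}x^r$ that end a derivation contains the red and blue arcs and satisfies~\eqref{eq:rule}. So every arc of $G$ ends some derivation.

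Given a derivation, let $e_1$ be the horizontal edge that gives the arc $x^0x^1$, and for $i\ge2$ let $e_i$ be the red edge that gives the arc $x^ix^{i-2}$. None of these edges is bad, since the columns are good. The columns $x^1,\dots,x^r$ and the edges $e_3,\dots,e_r$ form a ladder. Let $v$ be its variation and $c$ its cost; we also call $c$ the cost of the derivation. We claim that:
\begin{itemize}
\item[$(*)$] from every point $p$ of $x^{r-1}$ to every point $q$ of $x^r$ there is a clean walk of weight $1$ and length at most $2c+5h$.
\end{itemize}

To see this, list the columns $x^{r-1},x^{r-3},\dots$ down to $x^1$ or $x^0$, followed by the remaining columns in increasing order of index, ending with $x^{r-2},x^r$. Consecutive columns of this list are joined by the edges $e_1,\dots,e_r$, each index occurring once. Our walk starts at $p$, passes from each column to the next through the corresponding edge, moves along the columns between these edges, and ends at $q$. It is clean.

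Its weight is $1$ when $r=1$. When $r\ge2$, its horizontal steps are those of the walk for $x^0,\dots,x^{r-1}$ in reverse, followed by a backward traversal of $e_r$. By induction, its weight is $-1-1\equiv1\pmod 3$.

The walk has $r\le c-v+3$ horizontal steps. For $3\le i\le r-2$, it has $|j_{i+2}-j_i|$ steps along $x^i$, and these add up to at most $2v$. There are at most five other columns in the list, and the walk has at most $h-1$ steps along each of them. So its length is at most $c+v+3+5(h-1)\le2c+5h$. This proves $(*)$.

It remains to show that every derivation has cost less than $64h$. Suppose not, and take a counterexample with $r$ minimum. By Lemma~\ref{lem:random}, its ladder is not proper, so $e_i=e_{i'}$ for some $3\le i<i'\le r$. The head $p$ of this red edge lies on $x^{i'-2}$ and its tail lies on $x^i$. Hence $x^{i'-2}<x^i$ by (P1). Since $x^1<\dots<x^r$, this forces $i'=i+1$. So $p$ lies on both $x^{i-2}$ and $x^{i-1}$. By minimality, the derivation $x^0,\dots,x^{i-1}$ has cost less than $64h$. Applying $(*)$ to it, we get a clean walk from $p$ to $p$ of weight $1$ and length at most $133h$. This contradicts Remark~\ref{rem:closed}.
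\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge2$, and let $h$ be the least integer such that $\theta^{(h-1)/2}\le1/(2k)$. Then $2\le h\le56\ln k$. Construct $G$ as above, with the matchings given by Lemma~\ref{lem:random}.

We first check that $G\in\mc C_3$. For each arc $xy$, let $W_{xy}$ be a walk from $(x_1,1)$ to $(y_1,1)$ given by Lemma~\ref{lem:walk}. If $xy$ and $yx$ were both arcs, then $W_{xy}$ followed by $W_{yx}$ would be a closed walk of weight $2$. If $xy$, $yz$ and $xz$ were all arcs, then $W_{xy}$ followed by $W_{yz}$ and by the reverse of $W_{xz}$ would be a closed walk of weight $1$. In both cases the walk is clean and has length at most $399h$, contradicting Remark~\ref{rem:closed}. So $G$ is simple and has no $TT_3$. All decreasing arcs of $G$ are red, so~\eqref{eq:rule} gives the hypothesis of Remark~\ref{rem:order}, and $G$ is chordal.

By Lemma~\ref{lem:random} we have $|V(G)|\ge N/2$. By Lemma~\ref{lem:acyclic}, every acyclic set has size at most $N/(2k)\le|V(G)|/k$. Finally, $|V(G)|\le m^{3h}\le k^{C}$ with $C=168\ln m$.
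\end{proof}

\section{Further works}

We have not determined the best exponent in Theorem~\ref{thm:main}. It is at least $2$, and our proof, in which the constants were chosen for convenience, gives $C<250\,000$. Are there digraphs in $\mc C_3$ with dichromatic number $k$ and only $k^{2+o(1)}$ vertices? The matchings of Lemma~\ref{lem:random} are the only random part of the construction, and one may also look for an explicit choice.

Our method does not seem to extend to the $t$-chordal digraphs of~\cite{CHMS22} when $t\ge4$. Rule~\eqref{eq:rule} builds each chord from a red arc and a single earlier arc, which is why derivations are sequences. The natural analogue for $t\ge4$ uses $t-2$ earlier arcs, so derivations branch and the associated walks become too long. For $t\ge 4$, we do not know whether there are $t$-chordal digraphs with bounded clique number, dichromatic number $k$ and $k^{O(1)}$ vertices.

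\begin{thebibliography}{10}

\bibitem{ABV22}
P.~Aboulker, N.~Bousquet and R.~de~Verclos.
Chordal directed graphs are not $\chi$-bounded.
\emph{Electron. J. Combin.} 29(2) (2022), \#P2.17.

\bibitem{AKS87}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
Deterministic simulation in LOGSPACE.
In \emph{Proc. 19th ACM Symposium on Theory of Computing} (1987), 132--140.

\bibitem{AFWZ95}
N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman.
Derandomized graph products.
\emph{Comput. Complexity} 5 (1995), 60--75.

\bibitem{CHMS23}
A.~Carbonero, P.~Hompe, B.~Moore and S.~Spirkl.
A counterexample to a conjecture about triangle-free induced subgraphs of graphs with large chromatic number.
\emph{J. Combin. Theory Ser. B} 158 (2023), 63--69.

\bibitem{CHMS22}
A.~Carbonero, P.~Hompe, B.~Moore and S.~Spirkl.
Digraphs with all induced directed cycles of the same length are not $\vec{\chi}$-bounded.
\emph{Electron. J. Combin.} 29(4) (2022), \#P4.4.

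\bibitem{E59}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{J. Comput. System Sci.} 22 (1981), 407--420.

\bibitem{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{N82}
V.~Neumann-Lara.
The dichromatic number of a digraph.
\emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

\bibitem{Z49}
A.~A.~Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
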